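\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}

\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\bN}{\mathbf N}
\newcommand{\vac}{|0\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{}

\begin{document}
\title[The structure theorem for SUSY vertex algebras]{A short proof of the structure theorem for supersymmetric vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

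\begin{abstract}
We give a short, self-contained proof of the Heluani--Kac structure theorem for \emph{SUSY vertex algebras}: existence and uniqueness, the basic identities, and the description by the $\Lambda$-bracket and the normally ordered product. One argument covers the cases $N_W=N$ and $N_K=N$ for all $N\geq 0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{nolabel}
A vertex algebra \cite{Bo,K} assigns to each state $a$ a field $Y(a,z)$ in one even variable. In the presence of supersymmetry the fields combine into superfields $Y(a,Z)$, where $Z=(z,\theta^1,\dots,\theta^N)$ includes $N$ odd variables. Barron gave axioms for these in the $N=1$ and $N=2$ Neveu--Schwarz settings \cite{Bar1,Bar2}. For arbitrary $N$, Heluani and Kac \cite{HK} introduced two families, the $N_W=N$ and the $N_K=N$ SUSY vertex algebras, together with the $\Lambda$-bracket calculus now used to compute in them.
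\end{nolabel}

\begin{nolabel}
The aim of this paper is to simplify the proof of the main result of \cite{HK}, found in Sections 3.3 and 4 of that paper. We call it the \emph{structure theorem}. It has three parts.
\begin{enumerate}
\item[(A)] Pairwise local, translation covariant superfields which generate a superspace $V$ from the vacuum extend uniquely to a SUSY vertex algebra structure on $V$ (Proposition \ref{prop:unique} and Theorem \ref{thm:exist}).
\item[(B)] The Cousin property, skew-symmetry, the Borcherds identity, the operator product expansion (OPE) and the $(j|J)$-th product identity hold in every SUSY vertex algebra (Theorem \ref{thm:ident}).
\item[(C)] A SUSY vertex algebra is the same as a SUSY Lie conformal algebra with a unital, quasi-commutative, quasi-associative differential product satisfying the non-commutative Wick formula (Theorem \ref{thm:equiv}).
\end{enumerate}
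We prove all three for both families and every $N$. No result on vertex algebras is assumed, even for $N=0$. We also obtain the Wick formula for arbitrary superfields (Proposition \ref{prop:wick}). The other topics of \cite{HK}, such as algebras of fields on an arbitrary space and enveloping algebras, are not needed and are not treated.
\end{nolabel}

\begin{nolabel}
Two routes to the theorem are known. The original one develops the calculus of the super delta-function, the decomposition lemma, the $(j|J)$-th products of superfields and Dong's lemma, and then shows that local superfields form a SUSY vertex algebra. This is done in case $W$ and revised for case $K$. For the converse half of (C) the reader is asked to adapt the proof of Bakalov and Kac \cite{BK1}.

The second route regards a SUSY vertex algebra as an ordinary one with $N$ odd derivations; see \cite[\S5.9]{K}, \cite{Bar1,HK2,SY} and \cite[Thm.~2.4]{So}. It has two stages: one proves (A)--(C) for $N=0$, as in \cite{FKRW,BK1,DK}, and then translates each statement into superfields and $\Lambda$-brackets.
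\end{nolabel}

\begin{nolabel}
Our proof has one stage and uses none of the tools listed for the first route. The variable $Z$ is a point of a group, abelian in case $W$ and of Heisenberg type in case $K$. Once Taylor's formula and the Fourier transform are written for this group, the argument does not depend on $N$ or on the case. It consists of two observations.

First, if $a(Z)$ and $b(W)$ are local, then $a(Z)b(W)$ has a Laurent expansion along the diagonal, in the group difference $X=Z-W$. The coefficients inherit covariance and locality, the latter because $z-w$ is nilpotent in each finite neighborhood of the diagonal. These coefficients supply the superfields required in (A), and Taylor's formula with remainder gives (B).

Second, a product and a $\Lambda$-bracket determine a candidate for $Y$. Let $C(Z,W)$ be the difference of the two sides of its OPE formula. The Jacobi identity and the Wick formula say that $C$ has no negative powers of $z$. By skew-symmetry it then has no negative powers of $w$. So $C$ is a power series, and the axioms of the product kill its Taylor coefficients. This is the converse half of (C).
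\end{nolabel}

\begin{nolabel}
Most ingredients have precedents for $N=0$. Products of fields are obtained from $(z-w)^na(z)b(w)$ on the diagonal in \cite{BK2,Bak}, and similarly in higher dimensions in \cite{Ni}. The OPE is formulated without delta-functions in \cite{MN}. The uniqueness argument is a variant of Goddard's \cite{G}, and our form of the existence theorem follows \cite[\S1]{DK}. The reconstruction of $Y$ from its regular and polar parts, and the reading of the Jacobi and Wick identities as coefficients of the commutator formula, come from \cite{BK1}; see \cite{R} for a systematic study of the implications among such identities. The group law is the usual one on superspace and occurs in \cite{HK}. What we add is their combination into a single proof carried out on superspace, with no reduction to $N=0$ and almost no sign computations.
\end{nolabel}

\section{Preliminaries}
This section fixes notation and restates the definitions of \cite{HK} so that they cover both cases.

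\begin{nolabel}
We work over $\mathbb C$. Fix $N\geq0$, and put $\epsilon=0$ in case $W$ and $\epsilon=1$ in case $K$. Let $\cH$ and $\cL$ be the associative superalgebras generated by $\nabla=(T,S^1,\dots,S^N)$ and by $\Lambda=(\lambda,\chi^1,\dots,\chi^N)$. Here $T,\lambda$ are even and central, $S^i,\chi^i$ are odd, and
\[
[S^i,S^j]=2\epsilon\delta_{ij}T,\qquad [\chi^i,\chi^j]=-2\epsilon\delta_{ij}\lambda .
\]
A second copy $\cL'$ of $\cL$ has generators $\Gamma=(\gamma,\eta^1,\dots,\eta^N)$. We use coordinates $Z=(z,\theta^i)$, $W=(w,\zeta^i)$ and $X=(x,\xi^i)$, each consisting of one even and $N$ odd variables. Commutators and tensor products are taken in the super sense, so the coordinates, $\cL$, $\cL'$ and the operators on a superspace $V$ supercommute with one another. In an exponent of $-1$, a homogeneous element stands for its parity.

For $J=\{j_1<\dots<j_k\}\subset\bN=\{1,\dots,N\}$ put $\theta^J=\theta^{j_1}\cdots\theta^{j_k}$ and $Z^{j|J}=z^j\theta^J$. Let $J^c=\bN\setminus J$, and define $\sigma(J)=\pm1$ by $\theta^J\theta^{J^c}=\sigma(J)\theta^{\bN}$. The monomials $\lambda^j\chi^J$ form a basis of $\cL$. Put
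\[
D^i_Z=\partial_{\theta^i}+\epsilon\theta^i\partial_z,\qquad
\bar D^i_Z=\partial_{\theta^i}-\epsilon\theta^i\partial_z,
\]
and $D_Z=(\partial_z,D^1_Z,\dots,D^N_Z)$, $\bar D_Z=(\partial_z,\bar D^1_Z,\dots,\bar D^N_Z)$. Each component of $D_Z$ supercommutes with each component of $\bar D_Z$. Equations between such tuples are read componentwise.
\end{nolabel}

\begin{nolabel}
A \emph{formal distribution} is a series
\[
a(Z)=\sum_{j\in\mathbb Z,\,J}Z^{-1-j|J^c}a_{(j|J)} .
\]
We abbreviate $a_{(j)}=a_{(j|\bN)}$, so that $a(z,0)=\sum_j z^{-1-j}a_{(j)}$. The terms with negative powers of $z$ form the \emph{polar part} $a_-(Z)$, and the others form the \emph{regular part} $a_+(Z)$. The \emph{constant term} is $\ct_Za(Z)=a_{(-1)}$, and the \emph{residue} $\res_Za(Z)$ is the coefficient of $Z^{-1|\bN}$. The residue has parity $N$ and vanishes on the images of $D_Z$ and $\bar D_Z$. Also $\res_W\res_Z=(-1)^N\res_Z\res_W$.

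A \emph{superfield} on $V$ is an $\End(V)$-valued formal distribution which maps $V$ to $V((Z))=V((z))[\theta^1,\dots,\theta^N]$. Two superfields are \emph{local} if $(z-w)^n[a(Z),b(W)]=0$ for some $n\geq0$. The normally ordered product of two superfields is
\[
\no{a(Z)b(Z)}=a_+(Z)b(Z)+(-1)^{ab}b(Z)a_-(Z).
\]
If $V$ is an $\cH$-module, we call $a(Z)$ \emph{covariant} when $[\nabla,a(Z)]=\bar D_Za(Z)$.
\end{nolabel}

\begin{defn}
A \emph{SUSY vertex algebra} is an $\cH$-module $V$ with an even vector $\vac$ and a parity preserving linear map $a\mapsto Y(a,Z)=\sum Z^{-1-j|J^c}a_{(j|J)}$ from $V$ to superfields on $V$, such that:
\begin{itemize}
\item $\nabla\vac=0$, and $Y(a,Z)\vac$ is a power series with constant term $a$;
\item the superfields $Y(a,Z)$ are covariant and pairwise local.
\end{itemize}
\end{defn}

Requiring the relations of $\cH$ costs no generality. In case $K$ with $N\geq1$ one may define $T=(S^1)^2$, and covariance under $S^1$ implies covariance under $T$. In either case covariance shows that $[T,S^i]$ and $[S^i,S^j]-2\epsilon\delta_{ij}T$ supercommute with all $Y(a,Z)$. These operators kill $\vac$, so they kill every $a=a_{(-1)}\vac$.

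\begin{defn}
Let $V$ be an $\cH$-module. Define operators on $\cL\otimes V$ by
\[
R^i(\ell\otimes v)=(-1)^\ell(\ell\chi^i\otimes v+\ell\otimes S^iv).
\]
(In \cite{HK}, $R^i$ is written $S^i+\chi^i$, with $S^i$ moved to the right by the rule $[S^i,\chi^j]=2\epsilon\delta_{ij}\lambda$.) A \emph{$\Lambda$-bracket} is a linear map $V\otimes V\to\cL\otimes V$ of parity $N$ which is \emph{sesquilinear}:
\begin{align*}
[Ta_\Lambda b]&=-\lambda[a_\Lambda b], & [a_\Lambda Tb]&=(T+\lambda)[a_\Lambda b],\\
[S^ia_\Lambda b]&=-(-1)^N\chi^i[a_\Lambda b], & [a_\Lambda S^ib]&=(-1)^{a+N}R^i[a_\Lambda b].
\end{align*}
It makes $V$ a \emph{SUSY Lie conformal algebra} if it satisfies skew-symmetry and the Jacobi identity:
\begin{gather}
[a_\Lambda b]=-(-1)^{ab+N}[b_{-\Lambda-\nabla}a],\label{eq:cskew}\\
[a_\Lambda[b_\Gamma c]]=(-1)^{aN+N}[[a_\Lambda b]_{\Lambda+\Gamma}c]+(-1)^{(a+N)(b+N)}[b_\Gamma[a_\Lambda c]].\label{eq:jacobi}
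\end{gather}
The latter is an equality in $\cL\otimes\cL'\otimes V$. Coefficients coming from an inner bracket are moved to the left by the sign rule:
\[
[\ell a_\Gamma b]=(-1)^{N\ell}\ell[a_\Gamma b],\qquad [a_\Gamma\ell b]=(-1)^{(a+N)\ell}\ell[a_\Gamma b].
\]
A bracket with subscript $-\Lambda-\nabla$ or $\Lambda+\Gamma$ is first expanded in the ordered monomials of a fresh copy of $\cL$, and then the substitution is made.
\end{defn}

\begin{nolabel}\label{no:even}
Let $[a_\lambda b]\in V[\lambda]$ be the coefficient of the product $\chi^N\cdots\chi^1$ in $[a_\Lambda b]$. Equivalently, $[a_\lambda b]=\partial_{\chi^1}\cdots\partial_{\chi^N}[a_\Lambda b]$. The integrals of $[a_\Lambda b]\,d\Lambda$ in \cite{HK} are by definition the ordinary integrals of $[a_\lambda b]\,d\lambda$, and we write them in this way. We put $T^{(j)}=T^j/j!$.

The parities of the arguments enter all our multilinear identities through the sign rule. Hence such an identity is unaffected if an odd argument is multiplied by a new odd constant, and in verifying it we may assume that \emph{all arguments are even}. This is the even rules principle of \cite{DM}.
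\end{nolabel}

\numberwithin{thm}{subsection}
\section{Structure theory of SUSY vertex algebras}
We first collect the calculus that we need. We then prove parts (A) and (B) of the structure theorem, and finally part (C).

\subsection{Calculus on the translation group}

\begin{nolabel}
The formula
\[
Z+W=\Bigl(z+w+\epsilon\sum_i\theta^i\zeta^i,\ \theta^1+\zeta^1,\dots,\theta^N+\zeta^N\Bigr)
\]
is a group law, with inverse $-Z=(-z,-\theta^i)$. Put $Z-W=Z+(-W)$. If $X=Z-W$, then $Z=X+W$ and $W-Z=-X$. By the chain rule, for a function $h(X)$,
\begin{equation}\label{eq:chain}
D_Z\,h(Z-W)=(D_Xh)(Z-W),\qquad(\bar D_Z+\bar D_W)\,h(Z-W)=0 .
\end{equation}
Write $Z\nabla=zT+\sum\theta^iS^i$, and use the same notation for other tuples. Then $e^{Z\nabla}=e^{zT}\prod_i(1+\theta^iS^i)$, where the factors commute, and likewise for $e^{Z\Lambda}$. Computing with one $i$ at a time gives
\begin{equation}\label{eq:exp}
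\begin{gathered}
D_Ze^{Z\nabla}=e^{Z\nabla}\nabla,\qquad \bar D_Ze^{Z\nabla}=\nabla e^{Z\nabla},\\
D_Ze^{Z\Lambda}=\Lambda e^{Z\Lambda},\qquad \bar D_Ze^{Z\Lambda}=e^{Z\Lambda}\Lambda,\qquad
e^{(X+W)\Lambda}=e^{X\Lambda}e^{W\Lambda}.
\end{gathered}
\end{equation}
Taylor's formula has two forms:
\begin{equation}\label{eq:taylor}
f(X+W)=e^{XD_W}f(W),\qquad f(Z+W)=e^{W\bar D_Z}f(Z).
\end{equation}
The first is an expansion in non-negative powers of $X$, and the second in non-negative powers of $W$. To prove them, note that the exponential of an even derivation is multiplicative and that both formulas hold when $f$ is a coordinate.

Let $i_{z,w}$ and $i_{w,z}$ denote expansion in the domains $|z|>|w|$ and $|w|>|z|$. If $h$ is a Laurent polynomial, then $i_{z,w}h(Z-W)=e^{-W\bar D_Z}h(Z)$. As the residue kills derivatives,
\begin{equation}\label{eq:shift}
\res_Z i_{z,w}h(Z-W)=\res_Xh(X).
\end{equation}
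On the other hand, $i_{w,z}h(Z-W)$ has no negative powers of $z$.
\end{nolabel}

\begin{nolabel}
From now on $X=Z-W$ in expressions depending on $Z$ and $W$. Thus
\[
z-w=x+\epsilon\sum_i\xi^i\zeta^i .
\]
Since $x$ and $z-w$ differ by a nilpotent element, each divides a power of the other. In particular locality can be stated with $x$ in place of $z-w$. For a superspace $V$ put
\[
\cO=V[[Z,W]][z^{-1},w^{-1}]=V((Z))((W))\cap V((W))((Z)).
\]
An element $f\in\cO[x^{-1}]$ has three expansions: $i_{z,w}f$, $i_{w,z}f$, and the \emph{diagonal expansion}
\[
\hat f=f(X+W,W)\in V((W))((X)).
\]
Let $\hat f_-$ be the polar part of $\hat f$ in $X$. It is a finite sum, so it is again an element of $\cO[x^{-1}]$. Put $\Delta=i_{z,w}-i_{w,z}$, and note that $\Delta\cO=0$.
\end{nolabel}

\begin{lem}\label{lem:polar}
For $f\in\cO[x^{-1}]$ we have $f-\hat f_-\in\cO$. Hence $\Delta f=\Delta\hat f_-$.
\end{lem}
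\begin{proof}
Let $f=x^{-n}g$ with $g\in\cO$. Modulo $z-w$, the element $g$ is congruent to $g|_{z=w}$, a polynomial in the $\xi^i$ over $V((W))$. Iterating, $g$ is congruent to an element of $V((W))[X]$ modulo any given power of $z-w$, and so modulo $x^n$. Write $g=p+x^ng'$ with $p\in V((W))[X]$ and $g'\in\cO$. The diagonal expansion of $g'$ has no polar part. Therefore $\hat f_-=(x^{-n}p)_-$ and $f-\hat f_-=(x^{-n}p)_++g'\in\cO$.
\end{proof}

The \emph{formal Fourier transform} of a formal distribution is $F^\Lambda_Zf=\res_Ze^{Z\Lambda}f(Z)$. In general it is a power series in $\lambda$.

\begin{lem}\label{lem:fourier}
The Fourier transform has the following properties.
\begin{enumerate}
\item $F^\Lambda_Zf=0$ if and only if $f_-=0$. The polar parts of elements of $V((Z))$ are mapped bijectively onto $\cL\otimes V$. The coefficient of $\chi^N\cdots\chi^1$ in $F^\Lambda_Zf$ is $\sum_{j\geq0}\lambda^jf_{(j)}/j!$.
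\item If $V$ is an $\cH$-module and $f\in V((Z))$, then
\begin{align*}
F^\Lambda_Z\partial_zf&=-\lambda F^\Lambda_Zf, & F^\Lambda_Z(T-\partial_z)f&=(T+\lambda)F^\Lambda_Zf,\\
F^\Lambda_ZD^i_Zf&=-(-1)^N\chi^iF^\Lambda_Zf, & F^\Lambda_Z(S^i-\bar D^i_Z)f&=(-1)^NR^iF^\Lambda_Zf.
\end{align*}
\item For such $f$, we have $F^\Lambda_Z\bigl(e^{Z\nabla}f(-Z)\bigr)=-(-1)^NF^\Gamma_Zf\,\big|_{\Gamma=-\Lambda-\nabla}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $e^{Z\Lambda}=\sum_{j\geq0,J}Z^{j|J}\lambda^j\chi^{j_k}\cdots\chi^{j_1}/j!$. So $F^\Lambda_Z$ kills regular terms, and for $j\geq 0$ it sends $Z^{-1-j|J^c}v$ to $\pm\lambda^j\chi^{j_k}\cdots\chi^{j_1}\otimes v/j!$. The sign is $+$ when $J=\bN$.

(2) Integrate by parts using \eqref{eq:exp}. The left sides in the second row become $-\res_Z\chi^ie^{Z\Lambda}f$ and $\res_Ze^{Z\Lambda}(S^i+\chi^i)f$. Now use that $\res_Z$ has parity $N$. The first row is proved in the same way.

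(3) Replacing $Z$ by $-Z$ multiplies the residue by $-(-1)^N$. Moreover
\[
e^{-Z\Lambda}e^{-Z\nabla}=e^{-z(\lambda+T)}\prod_i\bigl(1-\theta^i(\chi^i+S^i)\bigr)=e^{Z\Gamma}\big|_{\Gamma=-\Lambda-\nabla}.\qedhere
\]
\end{proof}

\subsection{Existence theorem and identities}
In this subsection $V$ is an $\cH$-module and $\vac$ is an even vector with $\nabla\vac=0$.

\begin{lem}\label{lem:state}
If $a(Z)$ is a covariant superfield, then $a(Z)\vac=e^{Z\nabla}a$ for some $a\in V$. We call $a$ the \emph{state} of $a(Z)$.
\end{lem}
\begin{proof}
Write $a(Z)\vac=e^{Z\nabla}h(Z)$ with $h\in V((Z))$. By covariance, $\bar D_Z-\nabla$ kills this series. By \eqref{eq:exp} this means $\bar D_Zh=0$, so $h$ is constant.
\end{proof}

\begin{nolabel}
Let $a(Z),b(Z)$ be a local pair of covariant superfields with states $a,b$. For large $n$,
\begin{equation}\label{eq:G}
G:=x^na(Z)b(W)=(-1)^{ab}x^nb(W)a(Z).
\end{equation}
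The two expressions together show that $G$ maps $V$ into $\cO$. So we may define superfields $c_{j|J}(W)$ by expanding along the diagonal:
\begin{equation}\label{eq:c}
x^{-n}\hat G=\sum_{j<n,\,J}X^{-1-j|J^c}c_{j|J}(W).
\end{equation}
\end{nolabel}

\begin{lem}\label{lem:key}
The superfield $c_{j|J}$ is covariant and has state $a_{(j|J)}b$. It is local with every superfield which is local with both $a(Z)$ and $b(Z)$.
\end{lem}
\begin{proof}
The derivations $\bar D_Z+\bar D_W$ kill $X$ by \eqref{eq:chain}. Hence $[\nabla,G]=(\bar D_Z+\bar D_W)G$, and in the coordinates $(X,W)$ this reads $[\nabla,\hat G]=\bar D_W\hat G$. Comparing coefficients in $X$ gives covariance.

By Lemma \ref{lem:state} and \eqref{eq:G}, $G\vac$ has no negative powers of $w$ or of $z$. We may therefore put $W=0$, $Z=X$ in it, and we get $\hat G\vac|_{W=0}=x^na(X)b$. This identifies the states.

Let $d(U)$ be local with $a(Z)$ and $b(Z)$, where $U$ has even coordinate $u$. Then $(z-u)^r(w-u)^r[G,d(U)]=0$ for some $r$. Each coefficient in $U$ of $[G,d(U)]$ maps $V$ into $\cO$, so we may expand along the diagonal:
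\[
(w-u+\nu)^r(w-u)^r[\hat G,d(U)]=0,\qquad \nu=x+\epsilon\sum_i\xi^i\zeta^i .
\]
Fix $m$. Modulo $x^m$ the element $\nu$ is nilpotent, so $w-u+\nu$ divides a power of $w-u$. Thus a power of $w-u$ kills $[\hat G,d(U)]$ modulo $x^m$. As $m$ is arbitrary, each $c_{j|J}$ is local with $d$.
\end{proof}

A family $\cF$ of homogeneous superfields \emph{generates} $V$ if no proper subspace of $V$ contains $\vac$ and is stable under the coefficients of all members of $\cF$.

\begin{prop}[Uniqueness]\label{prop:unique}
Suppose that $\cF$ generates $V$. A superfield $d(Z)$ which is local with all members of $\cF$ and kills $\vac$ is zero.
\end{prop}
\begin{proof}
If $d(Z)v=0$ and $a(W)\in\cF$, then $(z-w)^nd(Z)a(W)v=0$ for some $n$. Since $z-w$ is invertible on $V((Z))((W))$, we get $d(Z)a(W)v=0$. So the kernel of $d(Z)$ is stable under the coefficients of $\cF$, and it contains $\vac$.
\end{proof}

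\begin{thm}[Existence]\label{thm:exist}
Let $\cF$ be a family of pairwise local covariant superfields which generates $V$. For each $v\in V$ there is exactly one covariant superfield $Y(v,Z)$ which has state $v$ and is local with all members of $\cF$. The map $Y$ is the unique SUSY vertex algebra structure on $(V,\vac,\nabla)$ whose superfields include $\cF$.
\end{thm}
\begin{proof}
For a set $\cG$ of superfields, let $\cG'$ be the span of the homogeneous covariant superfields which are local with all members of $\cG$. From $\cF\subset\cF'$ we get $\cF\subset\cF''\subset\cF'$. In particular the members of $\cF''$ are pairwise local.

The state map $\cF'\to V$ is injective by Lemma \ref{lem:state} and Proposition \ref{prop:unique}. The image of $\cF''$ contains $\vac$, the state of $\Id$. If $a(Z)\in\cF$ and $b(Z)\in\cF''$, then Lemma \ref{lem:key} gives an element of $\cF''$ with state $a_{(j|J)}b$. Hence the image of $\cF''$ is $V$.

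It follows that $\cF''=\cF'$ and that the state map is bijective. Its inverse $Y$ satisfies the axioms. Any other structure whose superfields include $\cF$ assigns to $v$ an element of $\cF'$ with state $v$, so it equals $Y$.
\end{proof}

\begin{thm}\label{thm:ident}
Let $V$ be a SUSY vertex algebra and $a,b,c\in V$.
\begin{enumerate}
\item $Y(\vac,Z)=\Id$, $\ Y(a,Z)\vac=e^{Z\nabla}a$, and $Y(\nabla a,Z)=D_ZY(a,Z)$.
\item \emph{(Cousin property)} The series
\[
Y(a,Z)Y(b,W)c,\qquad(-1)^{ab}Y(b,W)Y(a,Z)c,\qquad Y(Y(a,X)b,W)c
\]
are the three expansions of one element of $\cO[x^{-1}]$.
\item \emph{(Skew-symmetry)} $Y(a,Z)b=(-1)^{ab}e^{Z\nabla}Y(b,-Z)a$.
\item \emph{(Borcherds identity)} For every Laurent polynomial $g=g(X)$,
\begin{multline}\label{eq:borcherds}
(i_{z,w}g)\,Y(a,Z)Y(b,W)-(-1)^{ab}(i_{w,z}g)\,Y(b,W)Y(a,Z)\\
=\Delta\,Y\bigl((g(X)Y(a,X)b)_-,W\bigr).
\end{multline}
The case $g=1$ is the OPE formula
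\begin{equation}\label{eq:ope}
[Y(a,Z),Y(b,W)]=\sum_{j\geq0,\,J}\bigl(\Delta X^{-1-j|J^c}\bigr)Y(a_{(j|J)}b,W).
\end{equation}
\item \emph{(Product identity)} Let $Y(a,W)_{(j|J)}Y(b,W)$ be the residue in $Z$ of the left side of \eqref{eq:borcherds} for $g=X^{j|J}$, where $j\in\mathbb Z$. Then
\[
Y(a_{(j|J)}b,W)=\sigma(J)\,Y(a,W)_{(j|J)}Y(b,W).
\]
In particular $Y(a_{(-1)}b,W)=\no{Y(a,W)Y(b,W)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:exist} to the family of all homogeneous $Y(a,Z)$. It shows that a covariant superfield which is local with this family and has state $v$ equals $Y(v,Z)$. The superfields $\Id$ and $D_ZY(a,Z)$ are of this kind, with states $\vac$ and $\nabla a$. Together with Lemma \ref{lem:state}, this gives (1).

Form $G$ from $Y(a,Z)$ and $Y(b,W)$. By Lemma \ref{lem:key}, the same principle gives $c_{j|J}(W)=Y(a_{(j|J)}b,W)$. So \eqref{eq:c} reads $x^{-n}\hat G=Y(Y(a,X)b,W)$, and $x^{-n}Gc$ is the element required in (2).

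Taking $c=\vac$, we obtain two expressions for the power series $G\vac$:
\[
(-1)^{ab}x^nY(b,W)e^{Z\nabla}a=x^ne^{W\nabla}Y(a,X)b .
\]
Put $Z=0$, so that $X=-W$. This gives (3) with $a$ and $b$ exchanged.

Part (4) is Lemma \ref{lem:polar} for $f=g\,x^{-n}Gc$.

By \eqref{eq:shift}, the residue in $Z$ of the right side of \eqref{eq:borcherds} is $Y(v,W)$, where $v=\res_Xg(X)Y(a,X)b$. For $g=X^{j|J}$ we have $v=\sigma(J)a_{(j|J)}b$, which proves the first claim of (5). For $g=X^{-1|\bN}$, the factor $\xi^{\bN}$ allows us to replace $\theta$ by $\zeta$ in all other factors. So the $(-1|\bN)$-th product of any two superfields is
\begin{equation}\label{eq:nop}
\res_z\Bigl(a(z,\zeta)b(W)\,i_{z,w}\frac1{z-w}-(-1)^{ab}\,b(W)a(z,\zeta)\,i_{w,z}\frac1{z-w}\Bigr),
\end{equation}
where $\res_z$ is the coefficient of $z^{-1}$. Expanding the geometric series, we find that this is $\no{a(W)b(W)}$.
\end{proof}

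\begin{rem}
Iterating (5) gives the explicit formula of \cite{HK} for the structure in Theorem \ref{thm:exist}. Namely, for $a^1(Z),\dots,a^s(Z)\in\cF$,
\[
Y\bigl(a^s_{(j_s|J_s)}\cdots a^1_{(j_1|J_1)}\vac,Z\bigr)=\prod_i\sigma(J_i)\cdot a^s(Z)_{(j_s|J_s)}\bigl(\cdots\bigl(a^1(Z)_{(j_1|J_1)}\Id\bigr)\cdots\bigr).
\]
In \cite{HK}, identities \eqref{eq:borcherds} and \eqref{eq:ope} are written in terms of $\delta(Z,W)=\Delta X^{-1|\bN}$. On a monomial in $X$ containing $\xi^i$, the operator $D^i_W$ acts as $-\partial_{\xi^i}$. Hence one passes to that notation by the substitution
\[
\Delta X^{-1-j|J^c}=\sigma(J)\frac{(-1)^{k(k+1)/2}}{j!}\,\partial_w^jD^{j_1}_W\cdots D^{j_k}_W\delta(Z,W),\qquad j\geq0 .
\]
\end{rem}

\subsection{The $\Lambda$-bracket and the normally ordered product}
Let $V$ be an $\cH$-module. Call a parity preserving linear map $Y$ from $V$ to superfields on $V$ \emph{admissible} if
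\[
[\nabla,Y(a,Z)]=\bar D_ZY(a,Z),\qquad Y(\nabla a,Z)=D_ZY(a,Z).
\]
Locality is not required. By Theorem \ref{thm:ident}(1), the map $Y$ of a SUSY vertex algebra is admissible.

\begin{lem}\label{lem:dict}
The formulas
\begin{equation}\label{eq:dict}
[a_\Lambda b]=F^\Lambda_ZY(a,Z)b,\qquad \no{ab}=a_{(-1)}b
\end{equation}
give a bijection between admissible maps $Y$ and pairs consisting of a $\Lambda$-bracket and an even product for which $T$ and the $S^i$ are derivations. Under this bijection $[a_\lambda b]=\sum_{j\geq0}\lambda^ja_{(j)}b/j!$, and
\begin{equation}\label{eq:move}
Y(a,X+W)=Y(e^{X\nabla}a,W),\qquad Y_+(a,Z)b=\no{(e^{Z\nabla}a)b}\,.
\end{equation}
\end{lem}
\begin{proof}
The operators $D_Z$ and $\bar D_Z$ preserve regular and polar parts, so admissibility can be imposed on $Y_+$ and $Y_-$ separately. Its first condition says that
\[
Y(a,Z)Tb=(T-\partial_z)Y(a,Z)b,\qquad Y(a,Z)S^ib=(-1)^a(S^i-\bar D^i_Z)Y(a,Z)b .
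\]
So by Lemma \ref{lem:fourier}(1) and (2), admissible polar parts correspond exactly to $\Lambda$-brackets, and $[a_\lambda b]$ is as stated.

By \eqref{eq:taylor}, the second condition implies the first formula of \eqref{eq:move}, for $Y_+$ as well as for $Y$. Putting $W=0$ in the formula for $Y_+$ gives the second formula. Conversely, define $Y_+$ by the second formula from any even product. By \eqref{eq:exp} it satisfies the second condition, and it satisfies the first exactly when $T$ and the $S^i$ are derivations.
\end{proof}

\begin{nolabel}
For admissible $Y$, the failure of the OPE formula is measured by
\[
C_{a,b}(Z,W)=[Y(a,Z),Y(b,W)]-\Delta P_{a,b},\qquad P_{a,b}=Y\bigl(Y_-(a,X)b,W\bigr).
\]
Here $P_{a,b}$ is a finite sum. By \eqref{eq:chain},
\begin{equation}\label{eq:DC}
C_{\nabla a,b}(Z,W)=D_ZC_{a,b}(Z,W).
\end{equation}
We shall compare $C_{a,b}$ with the Jacobi identity, with the \emph{non-commutative Wick formula}
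\begin{equation}\label{eq:wick}
[a_\Lambda\no{bc}]=\no{[a_\Lambda b]c}+(-1)^{(a+N)b}\no{b[a_\Lambda c]}+\int_0^\lambda[[a_\Lambda b]_\gamma c]\,d\gamma,
\end{equation}
and with the identity
\begin{equation}\label{eq:left}
\no{a\,\no{bc}}-(-1)^{ab}\no{b\,\no{ac}}=\no{\Bigl(\int_{-T}^0[a_\lambda b]\,d\lambda\Bigr)c}\,.
\end{equation}
\end{nolabel}

\begin{lem}\label{lem:three}
Let $Y$ be admissible. The equations
\[
F^\Gamma_WF^\Lambda_Z\,C_{a,b}\,c=0,\qquad \ct_WF^\Lambda_Z\,C_{a,b}\,c=0,\qquad \ct_W\ct_Z\,C_{a,b}\,c=0
\]
are equivalent to \eqref{eq:jacobi}, \eqref{eq:wick} and \eqref{eq:left}, respectively.
\end{lem}
\begin{proof}
By \ref{no:even} we may take $a,b,c$ even. Write $[a_\Lambda b]=\sum_s\ell_s\otimes v_s$. The transform $F^\Lambda_Z$ kills $i_{w,z}P_{a,b}$. To transform $i_{z,w}P_{a,b}$, write $e^{Z\Lambda}=e^{X\Lambda}e^{W\Lambda}$ and apply \eqref{eq:shift} to the coefficient of each power of $\lambda$. The result is
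\begin{equation}\label{eq:master}
F^\Lambda_ZC_{a,b}\,c=[a_\Lambda Y(b,W)c]-Y(b,W)[a_\Lambda c]-\sum_s\ell_se^{W\Lambda}Y(v_s,W)c .
\end{equation}
Apply $F^\Gamma_W$. Since $e^{W\Gamma}e^{W\Lambda}=e^{W(\Lambda+\Gamma)}$ and $\res_W\res_Z=(-1)^N\res_Z\res_W$, we get
\[
(-1)^N[a_\Lambda[b_\Gamma c]]-[b_\Gamma[a_\Lambda c]]-[[a_\Lambda b]_{\Lambda+\Gamma}c].
\]
This vanishes exactly when \eqref{eq:jacobi} holds.

Applying $\ct_W$ to \eqref{eq:master} instead gives the difference of the two sides of \eqref{eq:wick}, because
\[
\ct_W\,e^{W\Lambda}Y(v,W)c=\sum_{k\geq0}\frac{\lambda^k}{k!}v_{(k-1)}c=\no{vc}+\int_0^\lambda[v_\gamma c]\,d\gamma .
\]

Finally, $i_{z,w}P_{a,b}$ has only negative powers of $z$, while $\ct_Zi_{w,z}P_{a,b}$ is obtained by putting $X=-W$. Hence
\[
\ct_ZC_{a,b}=[a_{(-1)},Y(b,W)]+Y\bigl(Y_-(a,-W)b,W\bigr).
\]
Apply this to $c$ and take $\ct_W$. The first term gives the left side of \eqref{eq:left}. By \eqref{eq:move}, the second gives $\sum_{j\geq0}(-1)^{j+1}\no{\bigl(T^{(j+1)}(a_{(j)}b)\bigr)c}$, which is minus the right side.
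\end{proof}

\begin{lem}\label{lem:skew}
Let $Y$ be admissible. Then \eqref{eq:cskew} is equivalent to
\begin{equation}\label{eq:pskew}
Y_-(a,X)b=(-1)^{ab}\bigl(e^{X\nabla}Y(b,-X)a\bigr)_-\,,
\end{equation}
and it implies $C_{b,a}(W,Z)=-(-1)^{ab}C_{a,b}(Z,W)$.
\end{lem}
\begin{proof}
The equivalence follows from Lemma \ref{lem:fourier}(1) and (3). Exchanging $Z$ and $W$ changes the signs of $X$ and $\Delta$. So it remains to show that $\Delta Q=(-1)^{ab}\Delta P_{a,b}$, where $Q=Y(Y_-(b,-X)a,Z)$. By \eqref{eq:move}, $\hat Q=Y(e^{X\nabla}Y_-(b,-X)a,W)$. By \eqref{eq:pskew}, its polar part is $(-1)^{ab}P_{a,b}$. Now apply Lemma \ref{lem:polar} to $Qc$ for each $c\in V$.
\end{proof}

\begin{thm}\label{thm:equiv}
Let $V$ be an $\cH$-module and $\vac\in V$ an even vector. Formulas \eqref{eq:dict} give a bijection between SUSY vertex algebra structures on $(V,\vac,\nabla)$ and pairs, consisting of a $\Lambda$-bracket and an even product, such that:
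\begin{enumerate}
\item $V$ is a SUSY Lie conformal algebra;
\item $\vac$ is a unit, $T$ and the $S^i$ are derivations, and the product is quasi-commutative and quasi-associative:
\begin{gather}
\no{ab}-(-1)^{ab}\no{ba}=\int_{-T}^0[a_\lambda b]\,d\lambda,\label{eq:qc}\\
\begin{aligned}
\no{\no{ab}\,c}-\no{a\,\no{bc}}={}&\sum_{j\geq0}\no{(T^{(j+1)}a)(b_{(j)}c)}\\
&+(-1)^{ab}\sum_{j\geq0}\no{(T^{(j+1)}b)(a_{(j)}c)}\,,
\end{aligned}\label{eq:qa}
\end{gather}
where $a_{(j)}b$ is the coefficient of $\lambda^j/j!$ in $[a_\lambda b]$;
\item the Wick formula \eqref{eq:wick} holds.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:dict}, we must show that an admissible $Y$ is a SUSY vertex algebra structure if and only if (1)--(3) hold.

Suppose that it is one, and apply Theorem \ref{thm:ident}. By \eqref{eq:ope} all $C_{a,b}$ vanish, so Lemma \ref{lem:three} gives \eqref{eq:jacobi}, \eqref{eq:wick} and \eqref{eq:left}. Skew-symmetry of $Y$ gives \eqref{eq:pskew}, hence \eqref{eq:cskew}. The vacuum is a unit by Theorem \ref{thm:ident}(1), and \eqref{eq:left} with $c=\vac$ is \eqref{eq:qc}. The constant term of $Y(\no{ab},Z)c=\no{Y(a,Z)Y(b,Z)}\,c$ is
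\[
\no{\no{ab}\,c}=\sum_{j\geq-1}a_{(-2-j)}b_{(j)}c+(-1)^{ab}\sum_{j\geq0}b_{(-2-j)}a_{(j)}c .
\]
This is \eqref{eq:qa}, since $a_{(-2-j)}v=\no{(T^{(j+1)}a)v}$ by \eqref{eq:move}.

Conversely, assume (1)--(3). Derivations kill the unit, so $\nabla\vac=0$. Then $(T+\lambda)[a_\Lambda\vac]=0$, and looking at the highest power of $\lambda$ we get $[a_\Lambda\vac]=0$. Thus $Y(a,Z)\vac=e^{Z\nabla}a$ by \eqref{eq:move}. Only locality remains, and we prove it by showing that $C_{a,b}=0$.

By \eqref{eq:DC} and Lemma \ref{lem:skew}, the family of all $C_{a,b}$ is stable, up to sign, under $D_Z$ and $D_W$. Note also that, by \eqref{eq:taylor}, a power series is zero if it and all its iterated $D$-derivatives have constant term zero.

By Lemma \ref{lem:three}, the Jacobi identity says that every $F^\Lambda_ZC_{a,b}$ is a power series in $W$. The Wick formula says that the constant terms of these series vanish. Hence $F^\Lambda_ZC_{a,b}=0$, that is, no $C_{a,b}$ contains negative powers of $z$. By Lemma \ref{lem:skew}, none contains negative powers of $w$. So all $C_{a,b}$ are power series in $Z$ and $W$.

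The right side of \eqref{eq:qa} is supersymmetric in $a$ and $b$. Therefore the left side of \eqref{eq:left} is the product of $\no{ab}-(-1)^{ab}\no{ba}$ with $c$, and \eqref{eq:left} follows from \eqref{eq:qc}. By Lemma \ref{lem:three}, all $C_{a,b}$ have constant term zero. Hence they all vanish.

We have shown that $[Y(a,Z),Y(b,W)]=\Delta P_{a,b}$. For large $n$, $x^nP_{a,b}$ is a polynomial in $X$, so $x^n\Delta P_{a,b}=0$. This is locality.
\end{proof}

This completes the proof of the structure theorem. In \cite{HK} the Wick formula is also established for superfields which need not be local or covariant, with the bracket $[a_\Lambda b](W)=\res_Ze^{X\Lambda}[a(Z),b(W)]$. The group law gives this as well.

\begin{prop}\label{prop:wick}
Formula \eqref{eq:wick} holds, as an identity of power series in $\lambda$, for any three superfields on a superspace.
\end{prop}
\begin{proof}
Take $a,b,c$ even and put $A=F^\Lambda_Za(Z)$. Let $E$ be the invertible operator $\ell\otimes v(W)\mapsto\ell e^{W\Lambda}\otimes v(W)$. Since $e^{Z\Lambda}=e^{X\Lambda}e^{W\Lambda}$, we have $[A,b(W)]=E[a_\Lambda b]$. The commutator with $A$ is a derivation which respects regular and polar parts, so
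\[
E[a_\Lambda\no{bc}]=\no{(E[a_\Lambda b])c}+\no{b\,(E[a_\Lambda c])}\,.
\]
In the last term $E$ can be taken outside the normal ordering. In the preceding term the same is true of the factors $1+\zeta^i\chi^i$ of $e^{W\Lambda}$. For the factor $e^{w\lambda}$, insert
\[
\frac{e^{z\lambda}}{z-w}=e^{w\lambda}\Bigl(\frac1{z-w}+\int_0^\lambda e^{(z-w)\gamma}d\gamma\Bigr)
\]
into \eqref{eq:nop}. As $[v_\gamma c]=\res_ze^{(z-w)\gamma}[v(z,\zeta),c(W)]$ for any superfield $v$, this yields
\[
\no{(e^{w\lambda}v)c}=e^{w\lambda}\Bigl(\no{vc}+\int_0^\lambda[v_\gamma c]\,d\gamma\Bigr).
\]
Cancelling $E$ gives \eqref{eq:wick}.
\end{proof}

\numberwithin{thm}{section}
\section{Examples}

\begin{ex}[Odd derivations]
The description on which the second route is based can be read off from \eqref{eq:move}. Let $V$ be a SUSY vertex algebra. Then $Y_0(a,z)=Y(a,(z,0))$ is an ordinary vertex algebra structure. Since $D^i_Z$ and $\bar D^i_Z$ agree at $\theta=0$, we have $[S^i,Y_0(a,z)]=Y_0(S^ia,z)$. Taking $X=(0,\theta)$ and $W=(z,0)$ in \eqref{eq:move} gives
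\[
Y(a,Z)=Y_0\bigl(e^{\sum_i\theta^iS^i}a,z\bigr).
\]
Conversely, start from an ordinary vertex algebra with odd derivations $S^i$ satisfying the relations of $\cH$. This formula defines pairwise local superfields, which are covariant by \eqref{eq:exp} and have the correct states. So it defines a SUSY vertex algebra.
\end{ex}

\begin{ex}[Boson-fermion system]
Let $N=\epsilon=1$. Let $V$ be the Fock space of an odd field $\varphi$ and an even field $\alpha$ which commute with each other and satisfy
\[
[\varphi(z),\varphi(w)]=\Delta(z-w)^{-1},\qquad[\alpha(z),\alpha(w)]=\Delta(z-w)^{-2}.
\]
It carries an odd operator $S$ with $S\vac=0$, $[S,\varphi]=\alpha$ and $[S,\alpha]=\partial_z\varphi$. Put $T=S^2$. The superfield $\Psi(Z)=\varphi(z)+\theta\alpha(z)$ is covariant, and $[\Psi(Z),\Psi(W)]=\Delta x^{-1}$. By Theorem \ref{thm:exist}, $V$ is an $N_K=1$ SUSY vertex algebra. Here $Y_-(\Psi,Z)\Psi=z^{-1}\vac$, so $[\Psi_\Lambda\Psi]=\chi\vac$, in agreement with \cite[\S5]{HK}.
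\end{ex}

\end{document}
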